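\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{convention}[equation]{Convention}

\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\gr}{gr}
\newcommand{\qgr}{\text{-}\mathrm{qgr}}

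\title{Lines without points in noncommutative projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finitely generated graded module over a polynomial ring has Krull dimension equal to its Gelfand-Kirillov dimension. This remains true over noetherian Artin-Schelter regular algebras that satisfy a polynomial identity or have enough normal elements. We show that it is false for Artin-Schelter regular algebras in general. Over any field of characteristic zero, we give an explicit noncommutative $\PP^4$ with a line module all of whose proper factors are finite-dimensional. This line contains no points and no fat points: it is itself a simple object of the noncommutative projective scheme. The algebra is a strongly noetherian Koszul domain, and is Auslander regular and Cohen-Macaulay. We also show that the two dimensions can differ by an arbitrary amount over regular algebras, and that over Gorenstein algebras a simple object can have any positive integer as its Gelfand-Kirillov dimension.
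\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

The regular algebras of Artin and Schelter \cite{AS} serve as the coordinate rings of noncommutative projective spaces. Since the work of Artin, Tate and Van den Bergh \cite{ATV1, ATV2}, their graded modules have been sorted by Gelfand-Kirillov dimension and described in geometric language. Critical modules of GK-dimension one are called points, or {\em fat points} if their multiplicity is greater than one, and those of GK-dimension two are called curves. Much of the theory consists in studying a curve through the points that lie on it; see \cite{ATV2} for noncommutative planes and \cite{LS} for the four-dimensional Sklyanin algebra.

There is a second, intrinsic, notion of point. Let $\kk$ be a field and let $A$ be a noetherian connected graded $\kk$-algebra. The noncommutative projective scheme of $A$ is the category $A\qgr$ of finitely generated graded left $A$-modules, taken modulo the finite-dimensional ones. In the commutative case the closed points correspond to the simple objects of this category. Simple objects are detected by Krull dimension, in the sense of Gabriel and Rentschler: they are the images of the critical graded modules of Krull dimension one. The following question asks whether the two descriptions of the geometry agree.

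\begin{question}\label{ques}
Let $A$ be a noetherian Artin-Schelter regular algebra. Is $\Kdim M=\GK M$ for every finitely generated graded $A$-module $M$? In particular, is every simple object of $A\qgr$ a point or a fat point?
\end{question}

Stafford and Zhang \cite{SZ} proved that the answer is yes if $A$ satisfies a polynomial identity. They showed that $A$ is then {\em Macaulay} with respect to Krull dimension, meaning that the sum of the grade and the Krull dimension is the same for all nonzero finitely generated modules. Zhang \cite{Zh} extended the equality of dimensions to algebras with enough normal elements, that is, those for which every infinite-dimensional graded prime factor has a nonzero homogeneous normal element of positive degree. The inequality $\Kdim M\leq \GK M$ holds whenever $A$ is Auslander regular and Cohen-Macaulay \cite{Lev}.

Without a grading, the equality fails badly. The Weyl algebras and $U(\mathfrak{sl}_2)$ have infinite-dimensional simple modules, and Stafford \cite{St} found simple modules of GK-dimension $2n-1$ over the $n$th Weyl algebra. However, the homogenizations of these algebras have enough normal elements, and the modules in question acquire points at infinity. There are also noetherian connected graded algebras whose own GK-dimension exceeds their Krull dimension, such as certain twisted homogeneous coordinate rings \cite{AV}. These are not regular, and their simple objects are still the points of a commutative variety. The simple objects are points even for the na\"ive blowups of Keeler, Rogalski and Stafford \cite{KRS}, which fail many other finiteness conditions.

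In this paper we answer both parts of Question~\ref{ques} in the negative. Recall that a {\em line module} is a cyclic graded module with Hilbert series $(1-t)^{-2}$. We write $[a,b]=ab-ba$.

\begin{theorem}\label{ithm-main}
Let $\kk$ have characteristic zero. Let $A$ be the $\kk$-algebra generated by elements $x,y,u,v,w$ of degree one, subject to the ten relations
\begin{equation}\label{relations}
\begin{aligned}
{}[u,x]&=x^2, &\qquad [u,y]&=-4xy, &\qquad [u,v]&=4yu-4xv,\\
[v,x]&=-4xy, & [v,y]&=y^2, & [u,w]&=6xw+4yv,\\
[w,x]&=y^2, & [w,y]&=-x^2, & [v,w]&=6yw-4xu,\\
[x,y]&=0.
\end{aligned}
\end{equation}
Let $M=A/(Au+Av+Aw)$. Then:
\begin{enumerate}
\item $A$ is a Koszul Artin-Schelter regular algebra of dimension $5$, with Hilbert series $(1-t)^{-5}$. It is a strongly noetherian domain, and it is Auslander regular and Cohen-Macaulay.
\item $M$ is a line module, and every nonzero submodule of $M$ has finite codimension. Thus
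\[ \Kdim M=1 \quad\text{and}\quad \GK M=2.\]
\end{enumerate}
\end{theorem}

Adjoining central variables that act as zero on $M$ gives an example in every dimension $d\geq 5$.

\begin{corollary}\label{icor}
The line module $M$ is a simple object of $A\qgr$, and it has no subquotient of GK-dimension one. Its depth is $2$, which exceeds its Krull dimension. The algebra $A$ is not Macaulay with respect to Krull dimension, even for graded modules.
\end{corollary}

The example has a simple geometric description. We will see that all points of this noncommutative $\PP^4$ lie on the commutative plane $x=y=0$. The line $u=v=w=0$ is skew to that plane.

The discrepancy between the two dimensions can be made as large as we like.

\begin{theorem}\label{ithm-large}
Let $\kk$ have characteristic zero, and let $n\geq 1$.
\begin{enumerate}
\item The algebra $A^{\otimes n}$ is Artin-Schelter regular, and its graded module $M^{\otimes n}$ has Krull dimension $n$ and GK-dimension $2n$.
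\item There is a connected graded domain $R$ that is strongly noetherian, Artin-Schelter Gorenstein, Auslander-Gorenstein and Cohen-Macaulay, and that has a cyclic graded module of Krull dimension one with Hilbert series $(1-t)^{-n}$.
\end{enumerate}
\end{theorem}

Our algebra is the enveloping algebra of a Lie-Rinehart algebra $L$ over $\kk[x,y]$, and $M$ is $\kk[x,y]$ with its natural action. Three things are required of $L$. It must be a free module, so that $A$ is regular. Its vector fields must vanish to second order at the origin, so that $A$ is connected graded. Finally, they must span the tangent space at every other point, so that $M$ has no points. The last two conditions are easy to arrange. The first can be met at the same time because a vector bundle on the punctured plane extends to a free module on the whole plane. This is explained at the end of Section~\ref{PLANE}; the proof of Theorem~\ref{ithm-main} itself needs only a short calculation.

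We note what remains open. Question~\ref{ques} concerns all modules, and we do not settle whether the Krull dimension of a noetherian regular algebra itself must equal its global dimension; for $A$ both are $5$. We do not know whether Theorem~\ref{ithm-main} has an analog in dimension $4$ or in positive characteristic, or whether the algebra in Theorem~\ref{ithm-large}(2) can be chosen to be regular when $n\geq 3$.

\section{Background}\label{BACKGROUND}

This section fixes terminology and states the published results on which the proofs depend.

\begin{convention}
From now on $\kk$ is a field of characteristic zero, and unadorned tensor products are over $\kk$. Modules are left modules unless stated otherwise.
\end{convention}

An $\NN$-graded algebra $B$ is {\em connected graded} if $B_0=\kk$ and each $B_i$ is finite-dimensional. It is {\em strongly noetherian} if $B\otimes C$ is left and right noetherian for every commutative noetherian $\kk$-algebra $C$. Over a finitely generated connected graded algebra, a finitely generated graded module with Hilbert series $(1-t)^{-n}$ has GK-dimension $n$.

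Krull dimension is defined inductively. The zero module has dimension $-1$, and $\Kdim N\leq n$ if, in every descending chain of submodules of $N$, all but finitely many factors have dimension at most $n-1$. We use all submodules in this definition. The arguments below give the same values for our modules if only graded submodules are used.

\begin{defn}
Let $B$ be a left and right noetherian algebra. The {\em grade} of a $B$-module $N$ is
\[ j(N)=\inf\{i \mid \Ext^i_B(N,B)\neq 0\}.\]
We say that $B$ is {\em Auslander-Gorenstein} if it has finite injective dimension on each side and, for every finitely generated left or right module $N$, every submodule of $\Ext^i_B(N,B)$ has grade at least $i$. If it also has finite global dimension, it is {\em Auslander regular}. We say that $B$ is {\em Cohen-Macaulay} if $j(N)+\GK N=\GK B$ for all nonzero finitely generated $N$.

Suppose that $B$ is also connected graded. It is {\em Artin-Schelter Gorenstein of dimension $d$} if, on each side, it has injective dimension $d$, the space $\Ext^d_B(\kk,B)$ is one-dimensional, and $\Ext^i_B(\kk,B)=0$ for $i\neq d$. It is {\em Artin-Schelter regular} if in addition its global dimension and GK-dimension are finite. The {\em depth} of a graded module $N$ is the least $i$ with $\Ext^i_B(\kk,N)\neq 0$.
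\end{defn}

All of these properties can be read off from a suitable filtration.

\begin{theorem}\label{thm-filtered}
Let $B$ be a connected graded algebra. Suppose that $B$ has an exhaustive algebra filtration $\kk=F_0\subseteq F_1\subseteq\cdots$ by finite-dimensional subspaces, such that $\gr_F B$ is a finitely generated commutative Gorenstein domain of dimension $d$. Then $B$ is a strongly noetherian domain of GK-dimension $d$. It is Auslander-Gorenstein, Cohen-Macaulay, and Artin-Schelter Gorenstein of dimension $d$. If $\gr_F B$ is a polynomial ring, then $B$ is Auslander regular and Artin-Schelter regular.
\end{theorem}
\begin{proof}
This is a combination of known results. Since $\gr(B\otimes C)=(\gr_F B)\otimes C$, the Hilbert basis theorem shows that $B$ is strongly noetherian. It is a domain with the same GK-dimension as $\gr_F B$. The Auslander-Gorenstein and Auslander regular properties pass from $\gr_F B$ to $B$ by the work of Bj\"ork \cite{Bj}, and so does the Cohen-Macaulay property; see \cite[Lemma~4.4]{SZ}. A connected graded Auslander-Gorenstein algebra is Artin-Schelter Gorenstein by \cite[Theorem~6.3]{Lev}. Its dimension is $j(\kk)$, which is $d$ by the Cohen-Macaulay property.
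\end{proof}

We next recall Lie-Rinehart algebras, the algebraic form of Lie algebroids.

\begin{defn}
Let $S$ be a commutative $\kk$-algebra. A {\em Lie-Rinehart algebra} over $S$ is an $S$-module $L$ with a $\kk$-bilinear Lie bracket and an $S$-linear homomorphism of Lie algebras $\rho:L\to\Der_\kk S$, called the {\em anchor}, such that
\begin{equation}\label{leibniz}
[a,sb]=s[a,b]+\rho(a)(s)\,b \qquad (a,b\in L,\ s\in S).
\end{equation}
Its {\em enveloping algebra} $U(L)$ is generated by the algebra $S$ and the vector space $L$, with the relations
\[ s\cdot a=sa,\qquad a\cdot s-s\cdot a=\rho(a)(s),\qquad a\cdot b-b\cdot a=[a,b].\]
\end{defn}

The ring $S$ is a $U(L)$-module, on which $S$ acts by multiplication and $L$ acts through $\rho$. Its submodules are the ideals of $S$ that are stable under $\rho(L)$.

\begin{theorem}[Rinehart {\cite[Theorem~3.1 and Lemma~4.1]{Ri}}]\label{thm-Rinehart}
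Suppose that $L$ is a free $S$-module with basis $e_1,\dots,e_r$.
\begin{enumerate}
\item The ordered monomials $e_1^{i_1}\cdots e_r^{i_r}$ are a basis of $U(L)$ as a left $S$-module.
\item The $U(L)$-module $S$ has a free resolution with terms $U(L)\otimes_S\bigwedge^i_S L$, for $0\leq i\leq r$.
\end{enumerate}
\end{theorem}

By induction on $i_1+\dots+i_r$, the ordered monomials are also a basis of $U(L)$ as a right $S$-module.

\section{Regular algebras from vector fields}\label{ENVELOPING}

Here we reduce Theorem~\ref{ithm-main} to a problem about vector fields. Let $S=\kk[x_1,\dots,x_n]$, with its usual grading, and let $\mm=(x_1,\dots,x_n)$. We grade $\Der_\kk S$ by giving each $\partial/\partial x_i$ degree $-1$. Thus a vector field with quadratic coefficients has degree one.

\begin{defn}
A Lie-Rinehart algebra $L$ over $S$ is {\em positive} if it is a graded free $S$-module with a finite basis of elements of positive degree, and its bracket and anchor respect the grading. It is {\em transitive off the origin} if $\mm^c\Der_\kk S\subseteq\rho(L)$ for some $c$.
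\end{defn}

\begin{proposition}\label{prop-regular}
Let $L$ be a positive Lie-Rinehart algebra of rank $r$ over $S$. Then $U(L)$ is Artin-Schelter regular of dimension $n+r$. It is a strongly noetherian domain, and it is Auslander regular and Cohen-Macaulay. The graded module $S\cong U(L)/U(L)L$ has GK-dimension $n$, grade $r$, and depth $n$.
\end{proposition}
\begin{proof}
Let $U=U(L)$, and let $e_1,\dots,e_r$ be a homogeneous basis of $L$, with degrees $d_1,\dots,d_r>0$. The relations of $U$ are homogeneous. By Theorem~\ref{thm-Rinehart}(1), the ordered monomials in $x_1,\dots,x_n,e_1,\dots,e_r$ are a $\kk$-basis of $U$. Hence $U$ is connected graded.

Give each $x_i$ weight $1$ and each $e_j$ weight $d_j+1$. Let $F_p$ be the span of the words of weight at most $p$ in these generators. Then
\[ [e_j,x_i]\in S_{d_j+1}\subseteq F_{d_j+1}
\quad\text{and}\quad
[e_j,e_l]\in L_{d_j+d_l}\subseteq F_{d_j+d_l+1}.\]
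In both cases the commutator has smaller weight than the product. So $\gr_F U$ is commutative, and $F_p$ is spanned by the ordered monomials of weight at most $p$. As these are linearly independent, $\gr_F U$ is a polynomial ring in $n+r$ variables. The assertions about $U$ now follow from Theorem~\ref{thm-filtered}.

We have $U=S+UL$, and $UL$ annihilates $1\in S$. Hence $S\cong U/UL$. This module has GK-dimension $n$, so its grade is $r$ by the Cohen-Macaulay property. Its projective dimension is at least its grade, and is at most $r$ by Theorem~\ref{thm-Rinehart}(2); so it equals $r$.

Finally, since $U$ is regular, the dual of the minimal free resolution of the left module $\kk$ is a free resolution of a shift of the right module $\kk$. Therefore $\Ext^i_U(\kk,S)\cong\Tor^U_{n+r-i}(\kk,S)$ as vector spaces. The last nonzero $\Tor$ occurs in homological degree $r$, so $\depth S=n$.
\end{proof}

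\begin{proposition}\label{prop-simple}
Let $n\geq 1$, and let $L$ be positive and transitive off the origin. Then every nonzero $U(L)$-submodule of $S$ contains a power of $\mm$, and $S$ has Krull dimension one as a $U(L)$-module.
\end{proposition}
\begin{proof}
Let $I$ be a nonzero ideal of $S$ that is stable under $\rho(L)$, and fix $i$. For some $c$, the ideal $I$ is stable under all the derivations $x_i^c\,\partial/\partial x_j$. Hence the ideal $IS[x_i^{-1}]$ of $S[x_i^{-1}]$ is stable under every $\partial/\partial x_j$. It contains a nonzero polynomial. Since $\kk$ has characteristic zero, some iterated derivative of that polynomial is a nonzero constant. Thus $IS[x_i^{-1}]$ is the unit ideal, and $I$ contains a power of $x_i$. As $i$ was arbitrary, $I$ contains a power of $\mm$.

Every proper factor module of $S$ is therefore finite-dimensional, so $\Kdim S\leq 1$. The submodules $\mm^j=S_{\geq j}$ form a strictly descending chain, so equality holds.
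\end{proof}

\section{Lie-Rinehart algebras on the plane}\label{PLANE}

For this section and the next, let $S=\kk[x,y]$ and $\mm=(x,y)$. We construct a positive Lie-Rinehart algebra over $S$ that is transitive off the origin.

Let $L=Su\oplus Sv\oplus Sw$, where $u,v,w$ have degree one. Define an $S$-linear map $\rho:L\to\Der_\kk S$ by
\begin{equation}\label{anchor}
\rho(u)=x^2\partial_x-4xy\,\partial_y,\qquad
\rho(v)=-4xy\,\partial_x+y^2\partial_y,\qquad
\rho(w)=y^2\partial_x-x^2\partial_y.
\end{equation}
Since $L$ is free, there is a unique alternating $\kk$-bilinear bracket on $L$ that satisfies \eqref{leibniz} and
\begin{equation}\label{bracket}
[u,v]=4yu-4xv,\qquad [u,w]=6xw+4yv,\qquad [v,w]=6yw-4xu.
\end{equation}

\begin{proposition}\label{prop-L}
With these operations, $L$ is a positive Lie-Rinehart algebra that is transitive off the origin.
\end{proposition}
\begin{proof}
Direct calculation from \eqref{anchor} gives
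\begin{align*}
[\rho(u),\rho(v)]&=20x^2y\,\partial_x-20xy^2\,\partial_y=\rho(4yu-4xv),\\
[\rho(u),\rho(w)]&=-10xy^2\,\partial_x+(4y^3-6x^3)\,\partial_y=\rho(6xw+4yv),\\
[\rho(v),\rho(w)]&=(6y^3-4x^3)\,\partial_x+10x^2y\,\partial_y=\rho(6yw-4xu).
\end{align*}
By \eqref{leibniz}, the expression $[\rho(a),\rho(b)]-\rho([a,b])$ is $S$-bilinear in $a$ and $b$. It vanishes on the basis, so $\rho$ preserves brackets.

Let $J(a,b,c)=[a,[b,c]]+[b,[c,a]]+[c,[a,b]]$. This is alternating, and \eqref{leibniz} gives
\[ J(a,b,sc)-sJ(a,b,c)=\bigl([\rho(a),\rho(b)]-\rho([a,b])\bigr)(s)\,c=0.\]
So $J$ is $S$-trilinear, and the Jacobi identity reduces to $J(u,v,w)=0$. The three terms are
\begin{align*}
[u,[v,w]]&=-4x^2u+24y^2v+12xy\,w,\\
[v,[w,u]]&=24x^2u-4y^2v-12xy\,w,\\
[w,[u,v]]&=-20x^2u-20y^2v,
\end{align*}
and their sum is zero. Thus $L$ is a Lie-Rinehart algebra, and it is clearly positive.

The $2\times2$ minors of the matrix of $\rho$ are
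\[ -15x^2y^2,\qquad x(4y^3-x^3),\qquad y(4x^3-y^3).\]
Over the algebraic closure of $\kk$ their only common zero is the origin, so the ideal they generate contains a power of $\mm$. By Cramer's rule, each minor annihilates the cokernel of $\rho$. Hence $L$ is transitive off the origin.
\end{proof}

We end the section by explaining where \eqref{anchor} comes from. The result is not needed for the main theorems, but it shows that $L$ belongs to an infinite family.

Write $S_x$, $S_y$ and $S_{xy}$ for the localizations of $S$ at $x$, $y$ and $xy$. An element $f\in S_{xy}$ is a \v Cech cocycle on the punctured plane, and so defines a principal bundle for the additive group; such bundles are studied in \cite{DF}. We take the global sections of the Atiyah algebroid \cite{At} of this bundle. Explicitly, let $f$ be homogeneous of degree $-e<0$, and set
\[ L_f=\{(\xi,g)\in\Der_\kk S\oplus S_x \mid \xi(f)-g\in S_y\}.\]
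Define
\[ [(\xi,g),(\eta,h)]=\bigl([\xi,\eta],\,\xi(h)-\eta(g)\bigr)
\quad\text{and}\quad \rho(\xi,g)=\xi.\]
We say that $(\xi,g)$ has degree $i$ if $\xi$ has degree $i$ and $g$ has degree $i-e$.

\begin{proposition}\label{prop-family}
The module $L_f$ is a graded Lie-Rinehart algebra that is free of rank $3$ and transitive off the origin. It is positive if
\[ f=x^{1-e}y^{-1}+x^{-1}y^{1-e}\quad\text{with } e\geq5.\]
For this $f$ and $e=5$, we have $L_f\cong L$.
\end{proposition}
\begin{proof}
The formulas above make $\Der_\kk S\oplus S_x$ a Lie-Rinehart algebra: they describe commutators of the first order differential operators $\xi+g$ on $S_x$. The $S$-submodule $L_f$ is closed under the bracket, because
\[ [\xi,\eta](f)-\xi(h)+\eta(g)=\xi\bigl(\eta(f)-h\bigr)-\eta\bigl(\xi(f)-g\bigr)\in S_y.\]
Since $S_x\cap S_y=S$, there is an exact sequence
\begin{equation}\label{exact}
0\longrightarrow S\longrightarrow L_f\overset{\rho}{\longrightarrow}\Der_\kk S\overset{\theta}{\longrightarrow}S_{xy}/(S_x+S_y),
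\end{equation}
where $\theta(\xi)=\xi(f)$ and the copy of $S$ is generated in degree $e$. Every element of the last term is killed by a power of $\mm$. Thus $L_f$ is finitely generated of rank $3$, and is transitive off the origin.

We may also regard $L_f$ as the kernel of the map
\[ \Der_\kk S\oplus S_x\oplus S_y\longrightarrow S_{xy},\qquad (\xi,g,h)\longmapsto\xi(f)-g-h.\]
Both $\Hom_S(\kk,-)$ and $\Ext^1_S(\kk,-)$ vanish on the source, and $\Hom_S(\kk,-)$ vanishes on the image. So $L_f$ has depth $2$ over $S$, and it is free by the Auslander-Buchsbaum formula.

Now let $f$ be as in the statement. By \eqref{exact}, $L_f$ is positive provided that $\theta$ is injective in degrees $-1$ and $0$. The target of $\theta$ has as a basis the monomials $x^iy^j$ with $i,j<0$, and
\begin{align*}
\theta(\partial_x)&=(1-e)x^{-e}y^{-1}-x^{-2}y^{1-e},\\
\theta(x\partial_x)&=(1-e)x^{1-e}y^{-1}-x^{-1}y^{1-e},\\
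\theta(y\partial_x)&=-x^{-2}y^{2-e}.
\end{align*}
The other three values are obtained by interchanging $x$ and $y$. For $e\geq5$ these six elements are linearly independent, as required.

Finally, the image of $\theta$ is finite-dimensional, so comparing Hilbert series in \eqref{exact} shows that the degrees of a homogeneous basis of $L_f$ add up to $e-2$. When $e=5$, they are therefore all equal to one. The three vector fields \eqref{anchor} lie in $\ker\theta$, so they lift to a basis of $L_f$. The anchor of $L_f$ is injective in degree two, and hence this basis satisfies \eqref{bracket}.
\end{proof}

\section{Points and lines in a noncommutative $\PP^4$}\label{LINE}

We can now prove the main theorem. Let $A$ and $M$ be as in the introduction, and let $L$ be as in Proposition~\ref{prop-L}.

\begin{proof}[Proof of Theorem~\ref{ithm-main}]
The relations \eqref{relations} hold in $U(L)$, so there is a graded surjection $A\to U(L)$. Order the words of each length lexicographically, with $x<y<u<v<w$. For every pair of generators $a<b$, one of the relations expresses $ba$ as a linear combination of smaller words. Hence $A$ is spanned by the ordered monomials
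\[ x^{i_1}y^{i_2}u^{i_3}v^{i_4}w^{i_5}.\]
By Theorem~\ref{thm-Rinehart}(1), their images in $U(L)$ are linearly independent. Thus $A\cong U(L)$, and $A$ has Hilbert series $(1-t)^{-5}$. It also follows that \eqref{relations} is a quadratic Gr\"obner basis, and an algebra with such a basis is Koszul by Priddy's theorem \cite[Theorem~5.3]{Pr}. The rest of (1) follows from Propositions~\ref{prop-regular} and~\ref{prop-L}.

By Proposition~\ref{prop-regular}, we have $M\cong S$. So $M$ is a line module, and the rest of (2) is Proposition~\ref{prop-simple}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{icor}]
Every nonzero submodule of $M$ has finite codimension. So $M$ is simple in $A\qgr$, and each subquotient of $M$ is either finite-dimensional or of GK-dimension two. By Proposition~\ref{prop-regular}, $M$ has depth $2$ and grade $3$. Thus
\[ j(M)+\Kdim M=4,\qquad\text{while}\qquad j(\kk)+\Kdim\kk=5.\qedhere\]
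\end{proof}

We next locate the points of $A$. Since $\rho(L)$ preserves $\mm$, we have $A\mm=\mm A$. The relations show that $A/A\mm$ is the commutative polynomial ring $\kk[u,v,w]$.

\begin{proposition}\label{prop-points}
Every finitely generated graded $A$-module of GK-dimension one is annihilated by a power of the ideal $A\mm$.
\end{proposition}
\begin{proof}
Let $N$ be such a module. It has a finite graded free resolution, so its Hilbert function is eventually a polynomial. As $\GK N=1$, this function is bounded.

Let $\pp$ be an associated prime of the $S$-module $N$. Then $\pp$ is the annihilator of a homogeneous element $a\in N$. We claim that $\pp=\mm$. Boundedness rules out $\pp=0$, so suppose that $\pp=(p)$ for an irreducible homogeneous polynomial $p$. Some partial derivative of $p$ lies outside $\pp$, and so does one of $x,y$. Since $L$ is transitive off the origin, there is a homogeneous $\xi\in L$ such that $q=\rho(\xi)(p)$ is not in $\pp$.

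Let $N^{(j)}$ be the graded $S$-submodule of $N$ annihilated by $p^j$. In $A$ we have $p^j\xi=\xi p^j-jqp^{j-1}$. By induction on $j$, it follows that
\[ \xi^ja\in N^{(j+1)}\quad\text{and}\quad p^j\xi^ja=(-1)^j\,j!\,q^ja.\]
Hence the image of $\xi^ja$ in $N^{(j+1)}/N^{(j)}$ has annihilator exactly $\pp$. Each of these infinitely many factors therefore contains a shifted copy of $S/\pp$, which is nonzero in all large degrees. This contradicts boundedness and proves the claim.

Thus some power $\mm^c$ annihilates a finite generating set of $N$. Since $\mm^cA=A\mm^c=(A\mm)^c$, the result follows.
\end{proof}

Finally, we verify the statement in the introduction that $\Kdim A=5$. The filtration in the proof of Proposition~\ref{prop-regular} gives $\Kdim A\leq5$. For the reverse inequality, note that if a noetherian module $N$ has an injective endomorphism $\phi$ with nonzero cokernel $N'$, then the chain $\phi^i(N)$ shows that $\Kdim N>\Kdim N'$. As $A$ is a free right $S$-module, right multiplication by $x$ is injective on $A$, and right multiplication by $y$ is injective on $A/Ax$. Therefore $\Kdim A\geq\Kdim(A/A\mm)+2=5$.

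\section{Modules of larger dimension}\label{LARGE}

In this section we prove the two parts of Theorem~\ref{ithm-large}.

\begin{proof}[Proof of Theorem~\ref{ithm-large}(1)]
With the tensor product filtration, $A^{\otimes n}$ has a polynomial ring as its associated graded ring. So it is regular, by Theorem~\ref{thm-filtered}. The module $M^{\otimes n}=\kk[x_1,y_1,\dots,x_n,y_n]$ is cyclic with Hilbert series $(1-t)^{-2n}$, and so has GK-dimension $2n$. We prove that its Krull dimension is $n$ by induction, the case $n=0$ being clear.

Let $I$ be a nonzero submodule, and choose $z_i\in\{x_i,y_i\}$ for each $i$. After inverting $z_1\cdots z_n$, the ideal $I$ becomes stable under all $2n$ partial derivatives. As in Proposition~\ref{prop-simple}, it follows that $I$ contains a power of $z_1\cdots z_n$. This holds for each of the $2^n$ choices, so $I\supseteq(\mm^c)^{\otimes n}$ for some $c$. Now there is an embedding
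\[ M^{\otimes n}/(\mm^c)^{\otimes n}\ \hookrightarrow\ \bigoplus_{i=1}^n M^{\otimes(i-1)}\otimes(M/\mm^c)\otimes M^{\otimes(n-i)}.\]
The $i$th summand has a finite filtration whose factors are copies of $M^{\otimes(n-1)}$, on which the $i$th copy of $A$ acts through $A\to\kk$. By induction, $\Kdim(M^{\otimes n}/I)\leq n-1$. Hence $\Kdim M^{\otimes n}\leq n$.

On the other hand, the submodules $\mm^j\otimes M^{\otimes(n-1)}$ form a descending chain in which every factor has Krull dimension $n-1$. So $\Kdim M^{\otimes n}=n$.
\end{proof}

For the second part we use torus invariants of a Heisenberg algebra. Let $H$ be the enveloping algebra of the Lie algebra with basis
\[ x_1,\dots,x_n,\quad y_1,\dots,y_n,\quad z,\quad s_0,\dots,s_n,\]
in which $[y_i,x_i]=z$ and all other pairs of basis elements commute. Grade $H$ by $\NN^2$, with
\[ \deg x_i=\deg s_i=(1,0),\qquad \deg y_i=(0,1),\qquad \deg z=(1,1).\]
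Define a connected graded algebra by
\[ R=\bigoplus_{m\geq0}R_m,\qquad R_m=H_{(2m,m)}.\]
The variables $s_i$ are included only to make $R$ Gorenstein.

\begin{lemma}\label{lem-R}
The algebra $R$ is a strongly noetherian domain. It is Artin-Schelter Gorenstein, Auslander-Gorenstein and Cohen-Macaulay.
\end{lemma}
\begin{proof}
Assign the weight $a-2b$ to $H_{(a,b)}$, so that $R$ is the weight zero part of $H$. Each term of the standard filtration of $H$ is a sum of weight spaces. So, for the induced filtration, $\gr R$ is the weight zero part of the polynomial ring $\gr H$. This is the algebra of the normal affine semigroup $C\subseteq\NN^{3n+2}$ of exponent vectors of weight zero.

By theorems of Hochster, Danilov and Stanley \cite[Theorem~6.3.5]{BH}, such an algebra is Cohen-Macaulay, and its canonical module is the ideal spanned by the relative interior of $C$. The weights of the variables add up to $(2n+1)-2n-1=0$, so $\mathbf{1}=(1,\dots,1)$ lies in $C$. The relative interior therefore consists of the elements of $C$ with all coordinates positive, and so equals $\mathbf{1}+C$. The canonical module is thus principal, and $\gr R$ is a Gorenstein domain. Now apply Theorem~\ref{thm-filtered}.
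\end{proof}

\begin{proof}[Proof of Theorem~\ref{ithm-large}(2)]
In view of Lemma~\ref{lem-R}, it remains to construct the module. Let $N=\kk[X_1,\dots,X_n]$. Make it an $H$-module by letting $x_i$ act as multiplication by $X_i$, $y_i$ as $\partial/\partial X_i$, $z$ as $1$, and $s_i$ as $0$. Then $H_{(a,b)}N_j\subseteq N_{j+a-b}$. So $N$ is a graded $R$-module, with Hilbert series $(1-t)^{-n}$.

Let $0\neq f\in N_j$. Choose a multi-index $\alpha$ with $|\alpha|=j$ such that $y^\alpha f$ is a nonzero constant. If $m\geq j$ and $|\beta|=m+j$, then
\[ x^\beta y^\alpha z^{m-j}\in H_{(2m,m)}=R_m,\]
and this element sends $f$ to a nonzero multiple of $X^\beta$. Hence $Rf\supseteq N_{\geq2j}$. Taking $j=0$ shows that $N$ is cyclic. In general, we see that every nonzero graded submodule of $N$ has finite codimension.

If $N'$ is any nonzero submodule, then the top degree components of its elements span a nonzero graded submodule of the same codimension. So every proper factor of $N$ is finite-dimensional. Since the submodules $N_{\geq j}$ form a strictly descending chain, $\Kdim N=1$.
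\end{proof}

\begin{thebibliography}{ATV91}

\bibitem[AS87]{AS}
M.~Artin and W.~F. Schelter, \emph{Graded algebras of global dimension $3$}, Adv. Math. \textbf{66} (1987), 171--216.

\bibitem[ATV90]{ATV1}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift, Vol.~I, Progr. Math., vol.~86, Birkh\"auser, 1990, pp.~33--85.

\bibitem[ATV91]{ATV2}
M.~Artin, J.~Tate, and M.~Van den Bergh, \emph{Modules over regular algebras of dimension $3$}, Invent. Math. \textbf{106} (1991), 335--388.

\bibitem[AV90]{AV}
M.~Artin and M.~Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.

\bibitem[Ati57]{At}
M.~F. Atiyah, \emph{Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

\bibitem[Bj\"o89]{Bj}
J.-E. Bj\"ork, \emph{The Auslander condition on Noetherian rings}, S\'eminaire d'Alg\`ebre Paul Dubreil et Marie-Paul Malliavin, Lecture Notes in Math., vol.~1404, Springer, 1989, pp.~137--173.

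\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen-Macaulay rings}, Cambridge Stud. Adv. Math., vol.~39, Cambridge University Press, 1993.

\bibitem[DF14]{DF}
A.~Dubouloz and D.~R. Finston, \emph{On exotic affine $3$-spheres}, J. Algebraic Geom. \textbf{23} (2014), 445--469.

\bibitem[KRS05]{KRS}
D.~S. Keeler, D.~Rogalski, and J.~T. Stafford, \emph{Na\"ive noncommutative blowing up}, Duke Math. J. \textbf{126} (2005), 491--546.

\bibitem[Lev92]{Lev}
T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[LS93]{LS}
T.~Levasseur and S.~P. Smith, \emph{Modules over the $4$-dimensional Sklyanin algebra}, Bull. Soc. Math. France \textbf{121} (1993), 35--90.

\bibitem[Pri70]{Pr}
S.~B. Priddy, \emph{Koszul resolutions}, Trans. Amer. Math. Soc. \textbf{152} (1970), 39--60.

\bibitem[Rin63]{Ri}
G.~S. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. \textbf{108} (1963), 195--222.

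\bibitem[Sta85]{St}
J.~T. Stafford, \emph{Non-holonomic modules over Weyl algebras and enveloping algebras}, Invent. Math. \textbf{79} (1985), 619--638.

\bibitem[SZ94]{SZ}
J.~T. Stafford and J.~J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168} (1994), 988--1026.

\bibitem[Zha97]{Zh}
J.~J. Zhang, \emph{Connected graded Gorenstein algebras with enough normal elements}, J. Algebra \textbf{189} (1997), 390--405.

\end{thebibliography}

\end{document}
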